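\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{exam}{Example}
\newtheorem{remark}{Remark}
\newcommand{\proof}{\noindent{\bf Proof:\ \ }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cZ}{{\cal Z}}

\begin{document}

\title{An Unbounded Exponent for Binary Space Partitions of
Higher-Dimensional Box Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A box subdivision fills a $d$-dimensional container with $n$ axis-parallel
boxes and leaves no free space. Hershberger, Suri, and T\'oth showed that it
can be refined into a binary space partition of size $O(n^{(d+1)/3})$.
Their lower bounds apply to axis-parallel cuts, and the exponents tend to the
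golden ratio as $d$ grows. We prove that the true exponent is unbounded: it is
at least $\sqrt d/(4\log_2 d)$, even if cuts by arbitrary hyperplanes are
allowed. This is best possible up to a factor of $O(\log d)$ in the exponent.
The size is super-quadratic in every dimension $d\ge25$, and in three
dimensions we obtain the tight bound $\Theta(n^{4/3})$ for arbitrary cuts.
The proof first builds a subdivision as a combinatorial object, one coordinate
at a time, and then chooses the lengths so that oblique cuts do not help.
\end{abstract}

\section{Introduction}

Splitting a region by a hyperplane, and then splitting the two parts
recursively until given objects are separated, produces a
{\em binary space partition (BSP)}. Such partitions are used for hidden-surface
removal, for solid modeling, and as search trees for point location. In cutting
and packing, a BSP with axis-parallel cuts is called a {\em guillotine pattern}.
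Cuts may have to pass through the objects, and the basic question is how many
fragments are unavoidable. We study it for {\em subdivisions}, that is, for
packings of axis-parallel boxes that fill their container.

Paterson and Yao (1992) showed that the worst case for $n$ disjoint boxes is
$\Theta(n)$ in the plane and $\Theta(n^{3/2})$ in three dimensions. Dumitrescu,
Mitchell, and Sharir (2004) obtained $\Theta(n^{5/3})$ for disjoint
two-dimensional rectangles in four dimensions. These bounds allow free space
between the objects. Hershberger and Suri (2003) discovered that subdivisions
behave better: in three dimensions they have BSPs of size $o(n^{3/2})$, while
guillotine patterns may need size $\Omega(n^{4/3})$.
Hershberger, Suri, and T\'oth (2005) then proved the upper bound
$O(n^{(d+1)/3})$ for all $d\ge3$. They also constructed subdivisions for which
every guillotine pattern has size $\Omega(n^{\beta(d)})$, where $\beta(d)$
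converges to $(1+\sqrt5)/2\approx1.618$. To our knowledge, these are the best
published bounds for subdivisions; see T\'oth (2005) for a survey. They leave
open whether the exponent grows with the dimension at all.

In this paper we show that it does, and we determine its growth up to a
logarithmic factor. For every fixed $d\ge2$, there are subdivisions with at
most $n$ boxes for which {\em every} BSP, with cuts of arbitrary orientation,
has size
\[
\Omega\bigl(n^{\sqrt d/(4\log_2 d)}\bigr).
\]
For small $d$ the method gives the exponents $4/3$ for $d=3$, $5/3$ for $d=9$,
and $31/15$ for $d=25$. The first is tight, the second exceeds the golden
ratio, and the third exceeds $2$.

Our viewpoint resembles the idea behind the {\em packing classes} of Fekete and
Schepers (2004): a packing is governed by the overlap of its projections onto
the individual axes, and this information can be handled separately from the
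coordinates. We combine the stretched grids of Bukh, Matou\v sek, and
Nivasch (2011) with pointer constructions from query complexity, due to
G\"o\"os, Pitassi, and Watson (2015) and Ambainis, Kokainis, and Kothari (2016).

Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:model} we
introduce finite objects called switches and prove that each of them yields a
lower bound. Section~\ref{sec:build} constructs good switches, and
Section~\ref{sec:upper} shows that the resulting exponent is nearly optimal.

\section{Preliminaries}
\label{sec:prelim}

What makes lower bounds for subdivisions difficult?

For a general packing one can argue that the free space cannot be covered by
few convex sets. In a subdivision every gap must be filled with boxes, and
these count towards $n$. The input is already a convex partition of size $n$,
so a lower bound has to exploit the recursive order of the cuts.

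\subsection{Subdivisions and Their Partitions}

We write $[d]=\{1,\dots,d\}$, and $e_i$ for the $i$th unit vector.
A {\em box} is a product of $d$ closed intervals of positive length.
A {\em subdivision} of a box $C$, the {\em container}, is a finite set $V$ of
boxes with pairwise disjoint interiors and union $C$. The dimension is fixed
throughout, and constants may depend on it.

\begin{definition}[Binary Space Partition]\ \\
A BSP for $V$ is a finite rooted binary tree with a {\em cell} at each node.
The cell of the root is the interior of $C$. Each inner node has a hyperplane
that meets its cell, and the parts of the cell in the two open halfspaces are
the cells of its children. The cell of a leaf meets the interior of at most one
box. The {\em size} is the number of leaves. A BSP is {\em guillotine} if all
its hyperplanes are orthogonal to coordinate axes.
\end{definition}

Let $B_d(n)$ be the maximum, over all $d$-dimensional subdivisions with at most
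$n$ boxes, of the smallest size of a BSP. Let $B_d^\perp(n)\ge B_d(n)$ be the
same quantity for guillotine BSPs. We are interested in the exponents
\[
\beta_d:=\limsup_{n\to\infty}\frac{\log B_d(n)}{\log n},\qquad
\beta_d^\perp:=\limsup_{n\to\infty}\frac{\log B^\perp_d(n)}{\log n}.
\]
Clearly $B_d(n)\ge n$. Also $B_d(n)\le B_{d+1}(n)$: multiply all boxes by
$[0,1]$, and intersect a BSP for the result with a generic hyperplane
$x_{d+1}=\mbox{const}$.

\subsection{Packing Classes}

Fekete and Schepers (2004) describe a packing by $d$ interval graphs
$G_i=(V,E_i)$, in which two boxes are adjacent if their $x_i$-projections
overlap. We use two facts that can be stated in these terms. First, the boxes have
disjoint interiors if and only if
\begin{equation}\label{eq:p3}
E_1\cap\dots\cap E_d=\emptyset,
\end{equation}
which is their condition $P3$. Thus subdivisions can be designed by arranging
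conflicts in single coordinates. Second, the graphs do not change when an
increasing homeomorphism is applied to each axis, and a subdivision remains a
subdivision. Such a map has no effect on guillotine BSPs. It does change what
an oblique hyperplane can achieve, and we are free to choose it.

\section{Combinatorial Formulation and Geometric Realization}
\label{sec:model}

\subsection{Modeling Subdivisions by Words}

Let $\Sigma_1,\dots,\Sigma_d$ be finite alphabets with at least two letters
each, and let $\Omega=\Sigma_1\times\dots\times\Sigma_d$ be the set of
{\em words}. A {\em block} consists of all words that have prescribed letters
in some set of coordinates. This set is the {\em support} of the block, and its
size is the {\em width}. As in (\ref{eq:p3}), two blocks are disjoint exactly
if they conflict in some coordinate.

Consider the following game. A questioner asks for the $d$ letters of a word,
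one at a time, in an adaptively chosen order. A responder makes up the answers
as the game goes on.

\begin{definition}[Switch]\ \\
A {\em switch} on $\Omega$ consists of three families of blocks: the
{\em accepting} blocks $\cA$, the {\em rejecting} blocks $\cR$, and the
{\em refutations} $\cZ$. They satisfy the following conditions.
\begin{itemize}
\item[S1:] The accepting and rejecting blocks together partition $\Omega$.
\item[S2:] Every refutation is disjoint from every accepting block.
\item[S3:] The responder has a strategy for the first $d-1$ questions such that
the last question always has an {\em accepting answer}, which puts the word in
an accepting block, and a {\em refuting answer}, which puts it in a refutation.
\end{itemize}
It is a {\em $(d,a,c,u)$-switch} if accepting blocks have width at most $a$,
refutations have width at most $c$, and all blocks in $\cA\cup\cR$ have width
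at most $u$.
\end{definition}

Refutations may overlap each other, and they need not belong to $\cR$.
Playing a game to its end in both ways gives the following fact.

\begin{observation}\label{ob:open}
Suppose the responder has followed the strategy and at least one question
remains. Then the words that agree with the answers do not all lie in the same
block of $\cA\cup\cR$.
\end{observation}

\subsection{Realizing a Switch}

For the rest of this section, fix a $(d,a,c,u)$-switch with integer parameters
and $a\le u$, and let $s:=\max_i|\Sigma_i|$. For a large integer $m$, set
\[
p:=m^{u-a},\qquad \eta:=\frac1{2p\,m^{2d}},\qquad K_1:=p+1,\qquad
K_i:=\frac{d(p+1)}{\eta}\,K_{i-1}^{\,m}\quad(2\le i\le d).
\]
The container is $\prod_i[1,K_i^m]$. Its $i$th side is divided into the
intervals $[K_i^j,K_i^{j+1}]$ for $0\le j<m$. We label them cyclically with
the letters of $\Sigma_i$, so any $s$ consecutive intervals show all letters.
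Each index vector $y\in Y:=\{0,\dots,m-1\}^d$ then names a product of
intervals, and its labels form the {\em word of $y$}.

Take a block of $\cA\cup\cR$. In each coordinate of its support, choose an
interval with the prescribed letter; in each other coordinate, take the whole
side of the container. Every such choice defines a box. By S1, these boxes form
a subdivision.

Finally, we slice the boxes of the accepting blocks. By S2 and S3, every
accepting block has nonempty support; fix a coordinate $i$ in it. A box of this
block has an $x_i$-projection $[K_i^j,K_i^{j+1}]$. We cut the box at
$x_i=K_i^j+1,\dots,K_i^j+p-1$ into $p$ {\em slices}, numbered $0,\dots,p-1$ in
increasing order. Call the resulting subdivision $V_m$. It satisfies
\begin{equation}\label{eq:count}
|V_m|\le|\cA|\,m^ap+|\cR|\,m^u=(|\cA|+|\cR|)\,m^u.
\end{equation}

We will show that every BSP for $V_m$ has size $\Omega(p\,m^d)$. So fix a BSP
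of size at most $p\,m^d$, and fix a slice number $\theta\in\{0,\dots,p-1\}$.
Write each hyperplane of the BSP as $h(x)=0$, where $h$ is affine and the
largest absolute value of its linear coefficients is $1$.

\begin{lemma}\label{le:marks}
There are numbers $\xi_{i,j}\in(K_i^j+\theta,\,K_i^j+\theta+1)$ such that the
points $\xi(y):=(\xi_{1,y_1},\dots,\xi_{d,y_d})$ satisfy $|h(\xi(y))|>\eta$ for
all $y\in Y$ and all hyperplanes $h$ of the BSP.
\end{lemma}

\proof
Choose the numbers independently and uniformly. For given $h$ and $y$,
condition on all coordinates except one whose coefficient is $\pm1$. This shows
that $|h(\xi(y))|\le\eta$ has probability at most $2\eta$. There are fewer than
$p\,m^{2d}=1/(2\eta)$ pairs $(h,y)$.
\qed

Fix such numbers. As $K_i\ge p+1$, the point $\xi(y)$ is interior to a box of
$V_m$ that comes from the block containing the word of $y$. If that block is
accepting, the box is a slice with number $\theta$. For a node $v$ of the BSP,
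let
\[
Y_v:=\{y\in Y:\ \xi(y)\mbox{ lies in the cell of }v\}.
\]
For an inner node, $Y_v$ is the disjoint union of the sets of its two children.
We say that $y$ {\em belongs to} the leaf $v$ if $y\in Y_v$.

The rapid growth of the $K_i$ is needed only for the next lemma. It is a form
of the stair-convexity of Bukh, Matou\v sek, and Nivasch (2011).

\begin{lemma}\label{le:stair}
Let $y\ne y'$ belong to the same leaf, and let $k$ be the last coordinate in
which they differ. If $t$ is an integer with $0<t<y'_k-y_k$, then $z:=y+te_k$
belongs to that leaf as well.
\end{lemma}

\proof
Let $x=(1-\lambda)\xi(y)+\lambda\xi(y')$ be the point whose $k$th coordinate is
$\xi_{k,z_k}$. By convexity, $x$ lies in the cell of the leaf. We have
\[
0<\lambda=\frac{\xi_{k,z_k}-\xi_{k,y_k}}{\xi_{k,y'_k}-\xi_{k,y_k}}
\le\frac{\xi_{k,z_k}}{\xi_{k,y'_k}}
\le\frac{K_k^{z_k}+p}{K_k^{z_k+1}}\le\frac{p+1}{K_k}.
\]
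The points $x$ and $\xi(z)$ agree in the coordinates $k,\dots,d$. In each
coordinate $i<k$ they differ by at most $\lambda K_{k-1}^m\le\eta/d$. Hence
$|h(x)-h(\xi(z))|\le\eta$ for every hyperplane $h$ of the BSP. By
Lemma~\ref{le:marks}, the two points are on the same side of all of them.
\qed

\subsection{Sufficiency of Switches}

Let $L:=s\,3^{d(d+1)}$, which does not depend on $m$. We call $y\in Y$ a
{\em corner} if, for every $k\in[d]$, there is a $t\in\{1,\dots,L\}$ such that
$y+te_k$ is in $Y$ and belongs to a different leaf than $y$. We show that a
leaf has few corners, and that the grid has many.

\begin{lemma}\label{le:few}
At most $(L+1)^d$ corners belong to any one leaf.
\end{lemma}

\proof
Let $y\neq y'$ be corners in the same leaf, and let $k$ be the last coordinate
in which they differ. If $y'_k-y_k>L$, then Lemma~\ref{le:stair} shows that $y$
is not a corner. By symmetry, $|y'_k-y_k|\le L$. So once the coordinates
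$k+1,\dots,d$ of a corner in this leaf are given, at most $L+1$ values remain
for coordinate $k$. Apply this for $k=d,\dots,1$.
\qed

For $F\subseteq[d]$, an {\em $F$-cube of side $r$} is a subset of $Y$ obtained
by letting each coordinate in $F$ range over $r$ consecutive values and fixing
all other coordinates. If $r$ is divisible by $3$, the {\em middle} of the cube
is the concentric $F$-cube of side $r/3$.

The next lemma says that an arbitrary BSP must, in some place, behave as if it
were asking for a single coordinate.

\begin{lemma}\label{le:sep}
Let $Q$ be an $F$-cube of side $3^{d+1}r$ whose middle is not contained in the
set $Y_v$ of any leaf $v$. Then there are an $F$-cube $Q'\subseteq Q$ of side
$r$, a coordinate $k\in F$, and an integer $t\ge1$ such that
$Q'+te_k\subseteq Q$ and, for every $y\in Q'$, the points $y$ and $y+te_k$
belong to different leaves.
\end{lemma}

\proof
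We begin with two facts that hold for every node $v$.
\begin{itemize}
\item[(i)] If $y\in Y\setminus Y_v$, then there are signs
$\sigma_1,\dots,\sigma_d$ such that every $y'\in Y$ with
$\sigma_i(y'_i-y_i)\ge0$ for all $i$ is outside $Y_v$.
\item[(ii)] Every $F$-cube of side $3\ell$ contains an $F$-cube of side $\ell$
that is {\em pure}, i.e., contained in $Y_v$ or disjoint from it.
\end{itemize}
For (i), note that $\xi(y)$ violates one of the linear inequalities that define
the cell of $v$. It stays violated if each coordinate moves in the appropriate
direction, and $\xi_{i,j}$ increases with $j$. For (ii), take the middle if it
is contained in $Y_v$. Otherwise the middle has a point $y\notin Y_v$, and we
take the $F$-cube of side $\ell$ that starts at $y$ and extends in the
directions given by (i).

Now let $\ell:=3^{d-1}r$, so $Q$ has side $9\ell$ and its middle $M$ has side
$3\ell$. Let $w$ be the deepest node with $M\subseteq Y_w$. It is an inner node,
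and its two children split $M$ into nonempty parts. Apply (ii) to $M$ and one
of the children. This gives an $F$-cube $Q^+\subseteq M$ of side $\ell$ with
$Q^+\subseteq Y_v$ for some child $v$ of $w$. Some point of $M$ is not in
$Y_v$. By (i), this point is a vertex of an $F$-cube $Q^-\subseteq Q$ of side
$\ell$ that is disjoint from $Y_v$.

Write $Q^-=Q^++\Delta$, where $\Delta$ vanishes outside $F$, and let
\[
\Delta^{(j)}:=(\Delta_1,\dots,\Delta_j,0,\dots,0),\qquad 0\le j\le d.
\]
All translates $Q^++\Delta^{(j)}$ lie in $Q$, because $Q$ is a product set.
Start with $Q^*:=Q^+$. For $j=1,\dots,d-1$ in turn, apply (ii) to
$Q^*+\Delta^{(j)}$, and shrink $Q^*$ by a factor of three so that this
translate becomes pure with respect to $v$. At the end, $Q^*$ has side $r$ and
all translates $Q^*+\Delta^{(j)}$ are pure. The one for $j=0$ is inside $Y_v$,
and the one for $j=d$ is outside.

Hence there is a $k$ such that $Q^*+\Delta^{(k-1)}$ is inside $Y_v$ and
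$Q^*+\Delta^{(k)}$ is outside. Then $\Delta_k\ne0$, so $k\in F$. Let $Q'$ be
the one of these two cubes with the smaller $k$th coordinates, and let
$t:=|\Delta_k|$. For $y\in Q'$, exactly one of $y$ and $y+te_k$ lies in $Y_v$,
so they belong to different leaves.
\qed

\begin{lemma}\label{le:many}
Every $[d]$-cube of side $L$ contains a corner whose word lies in an accepting
block.
\end{lemma}

\proof
We let the BSP play the questioner. Put $r_f:=s\,3^{(d+1)f}$, so $r_d=L$.
When $F$ is the set of coordinates not yet asked for, we maintain an $F$-cube
$Q$ of side $r_{|F|}$ whose fixed coordinates carry the responder's answers.
Initially, $F=[d]$ and $Q$ is the given cube.

Suppose $F\ne\emptyset$. The middle of $Q$ has side at least $s$, so it shows
every word that agrees with the answers. By Observation~\ref{ob:open}, it has
two points $y,y'$ for which $\xi(y)$ and $\xi(y')$ are interior to different
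boxes. These belong to different leaves. Therefore Lemma~\ref{le:sep} applies
with $r=r_{|F|-1}$, and provides $Q'$, $k$, and $t<L$.

Ask for coordinate $k$. The responder follows the strategy of S3, and gives an
accepting answer if this is the last question. The side of $Q'$ is at least
$s$, so we can fix coordinate $k$ in $Q'$ to a value that carries the answer.
This is the new cube $Q$, for the set $F\setminus\{k\}$.

After $d$ steps a single point $y$ is left, and its word is in an accepting
block. It lies in all the cubes $Q'$, and every coordinate $k$ has been asked
for once. Thus $y$ is a corner.
\qed

Together, these lemmas turn any switch into a lower bound.

\begin{theorem}\label{th:lift}
If there is a $(d,a,c,u)$-switch with $a\le u$, then
\[
B_d(n)=\Omega\bigl(n^{(d+u-a)/u}\bigr).
\]
\end{theorem}

\proof
Consider a BSP for $V_m$ of size at most $p\,m^d$, and fix $\theta$. The grid
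$Y$ contains $\lfloor m/L\rfloor^d$ disjoint cubes of side $L$. By
Lemmas~\ref{le:few} and~\ref{le:many}, at least
$\lfloor m/L\rfloor^d/(L+1)^d$ leaves have a cell that meets the interior of a
slice with number $\theta$. No leaf is counted for two values of $\theta$.
Summing over the $p$ values, we see that every BSP for $V_m$ has size
$\Omega(p\,m^d)=\Omega(m^{d+u-a})$. By (\ref{eq:count}), we can choose
$m=\Theta(n^{1/u})$ with $|V_m|\le n$.
\qed

\section{Building Switches}
\label{sec:build}

It remains to find switches in which all blocks are narrow, although all $d$
letters have to be asked for. The alphabets may be as large as we like, since
they affect only the constant in Theorem~\ref{th:lift}.

\subsection{Two Operations}

In the next two lemmas, $S_j=(\cA_j,\cR_j,\cZ_j)$ is a
$(d_j,a_j,c_j,u_j)$-switch on $\Omega_j$, for $j=1,2$.

\begin{lemma}\label{le:and}
There is a switch $S_1\wedge S_2$ with parameters
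\[
\bigl(d_1+d_2,\quad a_1+a_2,\quad \max\{c_1,c_2\},\quad
\max\{u_1,\,a_1+u_2\}\bigr).
\]
\end{lemma}

\proof
Let $A_j$, $R_j$, and $Z_j$ range over $\cA_j$, $\cR_j$, and $\cZ_j$. On
$\Omega_1\times\Omega_2$, the accepting blocks are $A_1\times A_2$. The
rejecting blocks are $R_1\times\Omega_2$ and $A_1\times R_2$. The refutations
are $Z_1\times\Omega_2$ and $\Omega_1\times Z_2$. Conditions S1 and S2 and the
bounds on the widths are immediate.

The responder plays the two games side by side, and gives an accepting answer
in the one that ends first. An accepting or refuting answer to the last
question of the other game is then accepting or refuting for the product.
\qed

The second operation accepts if one of the two factors does. To keep the
accepting blocks disjoint, an accepting block of $S_2$ has to point to a
refutation of $S_1$.

\begin{lemma}\label{le:or}
There is a switch $S_1\vee S_2$ with parameters
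\[
\bigl(d_1+d_2,\quad \max\{a_1,\,c_1+a_2\},\quad c_1+c_2,\quad
u_1+\max\{u_2,\,c_1+a_2\}\bigr).
\]
\end{lemma}

\proof
Let $\cZ_1=\{Z^{(0)},\dots,Z^{(N-1)}\}$. We first modify $S_2$. Every letter
gets a {\em tag} from $\{0,\dots,N-1\}$, so each alphabet grows by a factor of
$N$. Every block is replaced by all the blocks that arise by prescribing, in
addition, the tags on its support. This preserves S1, S2, and the widths. For
an accepting block $A_2$ of the modified switch, let $\pi(A_2)$ be the sum of
its prescribed tags modulo $N$.

The responder keeps the old strategy and uses tag $0$, except in an accepting
last answer. The coordinate of the last question lies in the support of the
accepting block that is reached. Indeed, changing this letter alone moves the
word into a refutation. So by choosing the last tag, the responder can give
$\pi(A_2)$ any desired value.

From now on, $S_2$ and $\Omega_2$ refer to the modified switch, and
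$A_j,R_j,Z_j$ are as in the previous proof. The accepting blocks on
$\Omega_1\times\Omega_2$ are
\[
A_1\times\Omega_2\qquad\mbox{and}\qquad Z^{(\pi(A_2))}\times A_2 .
\]
They are pairwise disjoint by S1 for both switches and S2 for $S_1$. The
remaining words are partitioned by the sets
\[
R_1\times R_2\qquad\mbox{and}\qquad
\bigl(R_1\setminus Z^{(\pi(A_2))}\bigr)\times A_2 .
\]
The former are blocks of width at most $u_1+u_2$. We split the latter into
blocks of width at most $u_1+c_1+a_2$, by prescribing all letters on the
support of $Z^{(\pi(A_2))}$. These are the rejecting blocks. The refutations
are the blocks $Z_1\times Z_2$, and they satisfy S2.

For S3, the responder plays both games and gives a refuting answer in the one
that ends first. A refuting answer to the last question then puts the word in
some $Z_1\times Z_2$. If the last question belongs to $S_1$, an accepting
answer puts it in some $A_1\times\Omega_2$. If it belongs to $S_2$, the first
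part of the word already lies in some $Z^{(j)}$, and the responder gives an
accepting answer with $\pi(A_2)=j$.
\qed

\subsection{The Lower Bound}

The alphabet $\{0,1\}$, with the accepting block $\{1\}$ and with $\{0\}$ as
rejecting block and refutation, gives a $(1,1,1,1)$-switch. Combining $k$
copies by Lemma~\ref{le:and} gives a $(k,k,1,k)$-switch $C_k$. From here on we
alternate between the two operations.

\begin{lemma}\label{le:rec}
For every $k\ge1$, there is a switch with $d=k^24^k$, $a=2k^22^k$, and
$u=4k^22^k$.
\end{lemma}

\proof
Let $T_0:=C_k$ and $T_{t+1}:=(T_t\vee T_t)\wedge(T_t\vee T_t)$. We claim that
$T_t$ has the parameters
\[
d_t=k\,4^t,\qquad a_t=(k+t)2^t,\qquad c_t=2^t,\qquad u_t=(t+1)a_t .
\]
This holds for $t=0$. Note that $a_t+c_t=a_{t+1}/2$. By Lemma~\ref{le:or},
$T_t\vee T_t$ is a $(2d_t,\ a_{t+1}/2,\ 2c_t,\ 2u_t+a_{t+1}/2)$-switch. By
Lemma~\ref{le:and}, $T_{t+1}$ is a
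$(4d_t,\ a_{t+1},\ 2c_t,\ 2u_t+a_{t+1})$-switch. Since $2a_t\le a_{t+1}$, we
have $2u_t+a_{t+1}\le(t+2)a_{t+1}$, which proves the claim.

Now take $k$ copies of $T_k$ and form $T_k\wedge(T_k\wedge(\cdots))$. This
switch has $k\,d_k=k^24^k$ coordinates. Its accepting blocks have width at most
$k\,a_k=2k^22^k$, and all blocks of its partition have width at most
$(k-1)a_k+u_k=2k\,a_k=4k^22^k$.
\qed

Our main result follows from Theorem~\ref{th:lift} and Lemma~\ref{le:rec}.

\begin{theorem}\label{th:main}
For every $d\ge2$,
\[
B_d(n)=\Omega\bigl(n^{\sqrt d/(4\log_2d)}\bigr).
\]
In particular, the exponent $\beta_d$ is unbounded.
\end{theorem}

\proof
For $d<64$ the exponent is at most $1$, and there is nothing to prove.
Otherwise, let $k\ge2$ be the largest integer with $k^24^k\le d$. In dimension
$k^24^k$, Theorem~\ref{th:lift} and Lemma~\ref{le:rec} give an exponent of at
least $k^24^k/(4k^22^k)=2^{k-2}$, and this carries over to dimension $d$.
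From $4^{k+1}\le k^24^k\le d$ we get $k+1\le\frac12\log_2d$. From
$d<(k+1)^24^{k+1}$ we get
\[
2^{k-2}>\frac{\sqrt d}{8(k+1)}\ge\frac{\sqrt d}{4\log_2d}.
\]
\qed

In low dimensions it is better to combine switches of different sizes.

\begin{exam}\label{ex:small}
Let $W_1:=C_1$ and $W_j:=C_j\vee W_{j-1}$. By Lemma~\ref{le:or} and induction,
$W_j$ has $d=j(j+1)/2$ and $a=c=j$. We may take $u=d$, since no block has
larger width. The three accepting blocks of $W_2$ give three families of rods,
one parallel to each axis. Lemma~\ref{le:and} and Theorem~\ref{th:lift} yield
the following bounds.
\begin{center}
\begin{tabular}{l|ccc|c}
switch & $d$ & $a$ & $u$ & $B_d(n)$\\ \hline
$W_2$ & $3$ & $2$ & $3$ & $\Omega(n^{4/3})$\\
$W_3\wedge W_2$ & $9$ & $5$ & $6$ & $\Omega(n^{5/3})$\\
$W_5\wedge W_4$ & $25$ & $9$ & $15$ & $\Omega(n^{31/15})$
\end{tabular}
\end{center}
Hershberger, Suri, and T\'oth (2005) proved that every three-dimensional
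subdivision has a BSP of size $O(n^{4/3})$. Hence $B_3(n)=\Theta(n^{4/3})$,
also when arbitrary cuts are allowed.
\end{exam}

\begin{remark}
Slicing long boxes in order to multiply the number of fragments goes back to
the three-dimensional construction of Hershberger and Suri (2003).
In query complexity, a partition into blocks is called a subcube partition.
G\"o\"os, Pitassi, and Watson (2015) used pointers to make accepting blocks
disjoint. Ambainis, Kokainis, and Kothari (2016) alternated pointers with AND
and OR, and obtained Boolean functions with partitions of width $u$ that need
$u^{2-o(1)}$ queries; see also Kothari (2015). The operations of
Lemmas~\ref{le:and} and~\ref{le:or}, including the use of sums of tags, are
adapted from this line of work. Here each variable costs a dimension, while
letters are free. We therefore store the pointers in the alphabets, so that
every variable has to be queried and only a logarithmic factor is lost.
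The passage from queries to arbitrary hyperplane cuts is supplied by
Theorem~\ref{th:lift}.
\end{remark}

\section{An Algorithmic Counterpart}
\label{sec:upper}

To judge how sharp Theorem~\ref{th:main} is, we include a short upper bound.
It combines condition (\ref{eq:p3}) with weighted cuts of the kind used by
Chan (2013) for Klee's measure problem.

Let $D$ be an open axis-parallel cell, and let $V(D)$ be the set of boxes whose
interior meets $D$. For $b\in V(D)$, let $f_i(b,D)\in\{0,1,2\}$ be the number
of endpoints of the $x_i$-projection of $b$ that lie in the open
$x_i$-projection of $D$. The {\em type} of $b$ is $\{i: f_i(b,D)>0\}$.

\begin{observation}\label{ob:types}
The types of any two distinct boxes in $V(D)$ intersect.
\end{observation}

Indeed, by (\ref{eq:p3}) their projections onto some axis do not overlap. Both
projections meet that of $D$, so the two endpoints facing each other lie inside
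it.

\begin{theorem}\label{th:upper}
For every $d\ge2$ and $\varepsilon>0$, we have
$B_d^\perp(n)=O(n^{\sqrt d+\varepsilon})$. Consequently,
\[
\frac{\sqrt d}{4\log_2d}\ \le\ \beta_d\ \le\ \beta_d^\perp\ \le\ \sqrt d .
\]
\end{theorem}

\proof
Let $q:=\lfloor\sqrt d\rfloor$ and $r:=2^{q+1}$. For a small constant
$\delta\in(0,1)$, define
\[
\Phi(D):=\sum_{b\in V(D)}\ \prod_{i=1}^d\bigl(f_i(b,D)+\delta\bigr).
\]
We proceed in rounds. In each round, every cell $D$ with $|V(D)|\ge2$ is
treated as follows. If some box has a type $T$ with $|T|\le q$, let $m_i:=r$
for $i\in T$ and $m_i:=1$ otherwise. If there is no such box, let $m_i:=2$ for
all $i$. In both cases $\prod_im_i\le r^{\sqrt d}$. Moreover, the product of
the $m_i$ over the type of any box in $V(D)$ is at least $r$; in the first case
this follows from Observation~\ref{ob:types}.

For $j=1,\dots,d$ in turn, we cut each current part $D'$ of $D$ into at most
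$m_j$ slabs in direction $j$. For this, give each of the $f_j(b,D')$ endpoints
of a box $b\in V(D')$ the weight
\[
\prod_{i<j}\bigl(f_i(b,D')+\delta\bigr)\prod_{i>j}\bigl(f_i(b,D')/m_i+\delta\bigr).
\]
Cut at weighted quantiles, so that each open slab contains at most a fraction
$1/m_j$ of the total weight. Let $\Phi_j$ be defined like $\Phi$, but with
$f_i/m_i$ in place of $f_i$ for $i>j$. Then $\Phi_j$ of each slab is at most
$\Phi_{j-1}(D')$. Hence each final part $D''$ satisfies
\[
\Phi(D'')\le\Phi_0(D)=\sum_{b\in V(D)}\prod_{i=1}^d\bigl(f_i(b,D)/m_i+\delta\bigr)
\le\frac{(1+\delta r)^d}{r}\,\Phi(D).
\]
The last step uses $f/m_i+\delta\le(f+\delta)(1+\delta r)/m_i$ for $f\ge1$.

Initially $\Phi\le3^dn$, and every cell that meets a box has
$\Phi\ge\delta^d$. So the process ends after at most
$\log n/\log\bigl(r/(1+\delta r)^d\bigr)+O(1)$ rounds. Each round multiplies
the number of cells by at most $r^{\sqrt d}$. For sufficiently small $\delta$,
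the size is $O(n^{\sqrt d+\varepsilon})$. The lower bound on $\beta_d$ is
Theorem~\ref{th:main}.
\qed

\section{Conclusions}

We have shown that filling the container does not keep binary space partitions
small. For box subdivisions the exponent is $d^{1/2-o(1)}$, both for guillotine
cuts and for arbitrary hyperplanes. Equivalently, a linear decision tree that
locates a point in a box subdivision may need $n^{\Omega(\sqrt d/\log d)}$
leaves.

A factor of $O(\log d)$ in the exponent remains open, as does the exact value
of $\beta_d$ for every $d\ge4$. By Theorem~\ref{th:lift}, a family of switches
with $u=O(\sqrt d)$ would remove the factor. We do not know whether such
switches exist.

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt \parsep=0pt}
\item Ambainis, A., M.~Kokainis, and R.~Kothari (2016). Nearly optimal
separations between communication (or query) complexity and partitions. In
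{\em Proc.\ 31st Conference on Computational Complexity}.
\item Bukh, B., J.~Matou\v sek, and G.~Nivasch (2011). Lower bounds for weak
epsilon-nets and stair-convexity. {\em Israel Journal of Mathematics 182}.
\item Chan, T.~M. (2013). Klee's measure problem made easy. In {\em Proc.\ 54th
IEEE Symposium on Foundations of Computer Science}.
\item Dumitrescu, A., J.~S.~B. Mitchell, and M.~Sharir (2004). Binary space
partitions for axis-parallel segments, rectangles, and hyperrectangles.
{\em Discrete \& Computational Geometry 31}.
\item Fekete, S.~P. and J.~Schepers (2004). A combinatorial characterization of
higher-dimensional orthogonal packing. {\em Mathematics of Operations
Research 29}. arXiv:cs/0310032.
\item G\"o\"os, M., T.~Pitassi, and T.~Watson (2015). Deterministic
communication vs.\ partition number. In {\em Proc.\ 56th IEEE Symposium on
Foundations of Computer Science}.
\item Hershberger, J. and S.~Suri (2003). Binary space partitions for 3D
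subdivisions. In {\em Proc.\ 14th ACM-SIAM Symposium on Discrete Algorithms}.
\item Hershberger, J., S.~Suri, and C.~D. T\'oth (2005). Binary space
partitions of orthogonal subdivisions. {\em SIAM Journal on Computing 34}.
\item Kothari, R. (2015). Nearly optimal separations between communication (or
query) complexity and partitions. arXiv:1512.01210.
\item Paterson, M.~S. and F.~F. Yao (1992). Optimal binary space partitions for
orthogonal objects. {\em Journal of Algorithms 13}.
\item T\'oth, C.~D. (2005). Binary space partitions: recent developments. In
{\em Combinatorial and Computational Geometry}, MSRI Publications 52.
\end{list}

\end{document}
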